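# A product formula for the permutocubical model of a fibre bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadeishvili and Saneblidze model the total space of a fibre bundle over a simply connected base by a twisted Cartesian product of a cubical set and a permutahedral set. We give a direct proof of their theorem. The twisting function and the comparison map both come from one explicit product of $n$ transports for each $n$-cube. No loop space, universal twisting function or inductive choice of lifts is needed.

## 1. Introduction

Let $Y$ be a simply connected based space, $G$ a topological group and $\mathcal P\to Y$ a principal $G$-bundle. Let $F$ be a left $G$-space and $E=\mathcal P\times_GF$. Let $Q$ be the cubical set of singular cubes in $Y$ that send their 1-skeleton to the base point. The following is the main theorem of [KS]; its terms are recalled in §2 and §4.

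**Theorem** ([KS, Theorem 8.1]). *There are a truncating twisting function $\vartheta:Q\to\operatorname{Sing}^MG$ and a permutocubical map*
$$\Phi:Q\times_\vartheta\operatorname{Sing}^MF\longrightarrow\operatorname{Sing}^BE$$
*that induces an isomorphism in homology.*

Coefficients may be taken in any commutative ring.

### Previous work

The only earlier proof I know is that of [KS], which follows the simplicial case [KS05]. It has four stages.

1. Construct a monoidal permutahedral set $\mathbf\Omega Q$ and prove its universal property.
2. Map $\mathbf\Omega Q$ and a path object $\mathbf PQ$ to the Moore path fibration, by a simultaneous induction with one lifting problem for each cube.
3. Compose with a strict monoid map $\Omega Y\to G$.
4. Repeat the induction for $\mathcal P$, extend equivariantly, and pass to $E$.

The homology isomorphism for $E$ is not argued there in detail.

The additive ancestor of the theorem is Brown's twisted tensor product [Br]; see [RZ] for a later proof. Brown's method needs a lifting function compatible with concatenation, and in general replaces the fibration to obtain one (see [GH, §3] for a recent account). For simplicial bundles, Szczarba [Sz] gave explicit formulas, which [MRZ] and [Fr] relate to the cubical cobar construction. These results concern simplicial bases and do not give a permutocubical map.

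### What is new

Formula (4) below replaces all four stages. Its input is an arbitrary continuous identification of the fibres at the two ends of a path, with no condition on concatenations or constant paths. The required identities, including those for degeneracies, follow by substitution and one cancellation.

We also prove the homology isomorphism in full, including the fact that permutahedral and permutocubical chains compute singular homology. From [KS] we take only definitions. The proof works for any 1-reduced cubical set $Q$ with a weak equivalence $|Q|\to Y$.

Several ingredients are classical. Parametrizing paths in a cube by a permutahedron is Milgram's idea [Mi], and the permutocube is due to Berikashvili (see [KS, §3]). Our coordinates extend the usual cubical subdivision of the permutahedron (see [LLS, §2.6]), with a deletion rule in the style of Boardman and Vogt [BV]. Section 4 is a variant of acyclic models [EM], §5 is the usual comparison over skeleta, and §6 is Eilenberg's deformation argument.

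### Standard facts used

Besides basic singular homology, we use the following.

- **(F1)** A principal bundle over a CW complex is numerable. Homotopic maps from any space pull a numerable principal bundle back to isomorphic bundles [Do].
- **(F2)** A weak equivalence is a homology isomorphism. An integral homology isomorphism of simply connected spaces is a weak equivalence. Pulling back a fibre bundle along a weak equivalence gives a weak equivalence of total spaces, by the homotopy exact sequence [Sp, Ch. 7].
- **(F3)** Normalized singular cubical chains $C^\Box$ compute singular homology [EM]. The realization $|Q|$ is a CW complex with one cell for each nondegenerate cube, and the characteristic maps give a homology isomorphism $C^\Box(Q)\to C^\Box(|Q|)$.

## 2. Coordinates and definitions

Let $I=[0,1]$, and let $S$ be a set of $n$ positive integers, called letters. A *word* on $S$ is an expression
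$$w=t_1\,i_1\,t_2\,i_2\cdots t_n\,i_n,$$
where $(i_1,\dots,i_n)$ enumerates $S$ and each $t_k\in I$. Two adjacent letters may be interchanged when the number between them is $1$.

The words form a space $B_S$, a quotient of $n!$ cubes. Let $P_S\subset B_S$ be the subspace $t_1=0$. For $S=\varnothing$ both consist of the empty word. We write $B_n,P_n$ when $S=\{1,\dots,n\}$, and renumber other sets in increasing order when needed.

There are three operations.

- *Prefixing:* $\delta_i:B_{S\setminus i}\to B_S$ sends $w$ to $1\,i\,w$.
- *Concatenation:* for $S=A\sqcup M$ with $M\ne\varnothing$, the map $B_A\times P_M\to B_S$ sends $(w,v)$ to $wv$. It restricts to $P_A\times P_M\to P_S$.
- *Deletion:* $\varsigma_i:B_S\to B_{S\setminus i}$ replaces $t\,i\,t'$ by $\min(t,t')$, or erases $t\,i$ if $i$ is last. It sends $P_S$ to $P_{S\setminus i}$.

Deletions respect the interchange rule because $\min(t,1)=t$, and they commute with each other. Write $w|_U$ for the result of deleting all letters outside $U$. Then
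$$(wv)|_U=w|_U\,v|_U,\qquad
(1\,i\,w)|_U=\begin{cases}1\,i\,(w|_U)&i\in U,\\ w|_U&i\notin U.\end{cases}\tag{1}$$
Define $\varphi:B_S\to I^S$ by $\varphi(w)_{i_m}=\min(t_1,\dots,t_m)$.

**Lemma 1.**

(a) *$B_n$ is the permutocube and $P_n$ is the permutahedron. Their facet inclusions are the prefixing and concatenation maps.*

(b) *For $n\ge1$, the union $V$ of the facets of $B_n$ other than $\delta_nB_{n-1}$ is contractible.*

(c) *$\varphi:(B_n,\partial B_n)\to(I^n,\partial I^n)$ is a homotopy equivalence of pairs.*

*Proof.* We may assume $n\ge1$. Place the letter $i_k$ at the point $x_{i_k}=\sum_{j\le k}(1-t_j)$ of the half-line. This identifies $B_n$ with
$$\{x\in[0,\infty)^n:N(x)\le1\},$$
where $N(x)$ is the largest gap between neighbouring points among $0,x_1,\dots,x_n$. The function $N$ is continuous, positively homogeneous, and positive away from $0$. So the radial rescaling
$$\rho(x)=\frac{N(x)}{\max_ix_i}\,x,\qquad \rho(0)=0,$$
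is a homeomorphism $B_n\to I^n$.

The boundary of $B_n$ consists of the sets $x_i=0$, which are the images of the $\delta_i$, and the set $N=1$, which is the union of the images of the concatenations. Likewise $P_n$ is the unit ball of the largest-gap function on $\mathbb R^n$ modulo translations. Its boundary is the union of the $P_A\times P_M$ with $A,M\neq\varnothing$.

Iterating gives regular cell structures. To find the cell containing a point of $B_n$, discard the letters at $0$ and cut at the gaps of length $1$. The result is an ordered partition $C_0]C_1|\cdots|C_k$ of a subset of the letters, where only $C_0$ may be empty. The closed cell is $B_{C_0}\times P_{C_1}\times\dots\times P_{C_k}$, and its facets arise by removing a letter of $C_0$ or splitting a block. This is the face poset of the permutocube [KS, §3], and the face $P_n$ has that of the permutahedron. A regular CW complex is determined by its face poset, which proves (a).

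The set $\rho(V)$ is the boundary of a cube with one open facet removed, which proves (b).

For (c), note that $1-\varphi(x)_i$ is the largest gap between $0$ and $x_i$. If $x_i=0$, then both $\mathbf 1-\varphi(x)$ and $\rho(x)$ have $i$-th coordinate $0$. If $N(x)=1$ and $x_i$ is maximal, then both have $i$-th coordinate $1$. So the straight-line homotopy from $\mathbf 1-\varphi$ to the homeomorphism $\rho$ is a homotopy of pairs. ∎

### Singular sets

A *$P$-shape* is a product $L=P_{q_1}\times\dots\times P_{q_k}$, and a *$B$-shape* is a product $B_n\times L$. One-point factors are omitted. The cells of $\operatorname{Sing}^MX$ are the maps from $P$-shapes to $X$. The cells of $\operatorname{Sing}^BX$ are the maps from $B$-shapes to $X$.

The face operators $d_i$, $d_{A]M}$ and $d_{A|M}$ restrict a cell to the facets above. The degeneracy $\eta_i$ precomposes with $\varsigma_i$ on the $B$-factor. The degeneracy $\varrho_{A|M}$ precomposes, on a $P$-factor, with
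$$\phi_{A|M}:P_{A\sqcup M}\to P_A\times P_M,\qquad v\mapsto(v|_A,v|_M).$$
Cells of $G$ multiply, and act on cells of $F$, by $(g\cdot f)(v,z)=g(v)f(z)$.

In [KS] the projections are specified only as cellular maps, and the formulas above fix representatives. A cell on a $P$-shape is recorded there on a single permutahedron, by precomposing with the maps
$$\Delta_{r,s}:P_{r+s-1}\to P_r\times P_s,\qquad v\mapsto\big(v|_{\{1,\dots,r\}},\,v|_{\{r,\dots,r+s-1\}}\big).$$
Every identity we prove survives this precomposition. The remaining operators and identifications in that encoding are also defined by precomposition in the $P$-variables, and $\Phi$ will commute with all such precompositions.

### Twisted products

For a cube $\sigma$, let $d^\epsilon_A\sigma$ be the face on which the coordinates in $A$ equal $\epsilon$. Let $\eta_i\sigma=\sigma\circ\mathrm{pr}_i$, where $\mathrm{pr}_i$ forgets the $i$-th coordinate.

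A *truncating twisting function* assigns to each $\sigma\in Q_n$, $n\ge1$, a map $\vartheta_\sigma:P_n\to G$ such that
$$\vartheta_\sigma=e\ \ (n=1),\qquad
d_{A|M}\vartheta_\sigma=\vartheta_{d^0_M\sigma}\cdot\vartheta_{d^1_A\sigma},\qquad
\vartheta_{\eta_i\sigma}=\vartheta_\sigma\circ\varsigma_i.\tag{2}$$

The *twisted Cartesian product* $Q\times_\vartheta\operatorname{Sing}^MF$ consists of the pairs $(\sigma,f)$, with
$$d_i(\sigma,f)=(d_i^1\sigma,f),\quad
d_{A]M}(\sigma,f)=(d^0_M\sigma,\ \vartheta_{d^1_A\sigma}\cdot f),\quad
\eta_i(\sigma,f)=(\eta_i\sigma,f).$$
The operators $d_{A|M}$ and $\varrho_{A|M}$ act on $f$. A map is *permutocubical* if it commutes with all these operators.

## 3. The formula

Until §6, let $Q$ be any 1-reduced cubical set, and let $\mathcal P$ be a principal $G$-bundle over $X=|Q|$. We identify each cube of $Q$ with its characteristic map into $X$. Fix $p_0\in\mathcal P$ over the unique vertex.

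The two endpoint maps $X^I\to X$ are homotopic. By (F1) there are $G$-isomorphisms of fibres
$$\Lambda(\gamma):\mathcal P_{\gamma(1)}\to\mathcal P_{\gamma(0)}$$
which, together with their inverses, depend continuously on the path $\gamma$. No further choices will be made.

Let $\gamma^t(u)=\gamma(\min(u,t))$ be the path $\gamma$ stopped at time $t$, and put
$$\tau(\gamma,t)=\Lambda(\gamma^t)^{-1}\Lambda(\gamma):\ \mathcal P_{\gamma(1)}\to\mathcal P_{\gamma(t)}.$$
This is the identity if $t=1$ or if $\gamma$ is constant. Cancelling $\Lambda(\gamma^{t'})$ gives
$$\tau(\gamma^{t'},t)\,\tau(\gamma,t')=\tau\big(\gamma,\min(t,t')\big).\tag{3}$$

To the $k$-th letter of a word $w=t_1i_1\cdots t_ni_n$ attach the path $\ell_k:I\to I^n$ with coordinates
$$\ell_k(u)_{i_m}=\begin{cases}1&m<k,\\ u&m=k,\\ \min(u,t_{k+1},\dots,t_m)&m>k.\end{cases}$$
These paths fit together:
$$\ell_1(t_1)=\varphi(w),\qquad \ell_k(1)=\ell_{k+1}(t_{k+1}),\qquad \ell_n(1)=(1,\dots,1).$$
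So for $\sigma\in Q_n$ we may define
$$\boxed{\,s_\sigma(w)=\tau(\sigma\ell_1,t_1)\,\tau(\sigma\ell_2,t_2)\cdots\tau(\sigma\ell_n,t_n)\,p_0.\,}\tag{4}$$
This point lies over $\sigma\varphi(w)$. If $v\in P_n$, then $\varphi(v)=0$, so $s_\sigma(v)$ lies in the fibre of $p_0$. Define $\vartheta$ and $\Phi$ by
$$s_\sigma(v)=p_0\,\vartheta_\sigma(v),\qquad
\Phi(\sigma,f)(w,z)=[\,s_\sigma(w),\,f(z)\,]\in\mathcal P\times_GF.\tag{5}$$

For example, when $n=2$, $\vartheta_\sigma$ is transport around the loops $\sigma(u,\min(u,t))$ and $\sigma(\min(u,t),u)$. As $t$ varies, these sweep out the two triangles of the square.

**Proposition 2.** *Formula (4) defines a continuous map $s_\sigma:B_n\to\mathcal P$, and*

(a) $s_\sigma(1\,i\,w)=s_{d^1_i\sigma}(w)$;

(b) $s_\sigma(wv)=s_{d^0_M\sigma}(w)\,\vartheta_{d^1_A\sigma}(v)$ *for $w\in B_A$ and $v\in P_M$*;

(c) $s_{\eta_i\sigma}(w)=s_\sigma(\varsigma_iw)$.

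*Proof.* For each order of the letters, (4) is continuous in $(t_1,\dots,t_n)$. Suppose $t_{k+1}=1$ with $k\ge1$. Then factor $k+1$ is the identity. Every $\ell_j$ with $j\ne k+1$ has equal coordinates at $i_k$ and $i_{k+1}$, and is unchanged when these letters are interchanged. So (4) descends to $B_n$.

(a) The first factor is the identity. The other paths are those of $w$, placed in the face where coordinate $i$ equals $1$.

(b) Since $v$ begins with $0$, the paths attached to letters of $A$ are those of $w$, placed in the face where the $M$-coordinates are $0$. The paths attached to letters of $M$ are those of $v$, placed in the face where the $A$-coordinates are $1$. Thus the last $|M|$ factors send $p_0$ to $p_0\vartheta_{d^1_A\sigma}(v)$. The first $|A|$ factors send $p_0$ to $s_{d^0_M\sigma}(w)$ and commute with $G$.

(c) Let $i=i_k$. For $j\ne k$, the path $\mathrm{pr}_i\ell_j$ is the path attached to the letter $i_j$ in $\varsigma_iw$. If $i$ is the last letter, then $\mathrm{pr}_i\ell_k$ is constant, and its factor disappears. Otherwise
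$$\mathrm{pr}_i\ell_k=(\mathrm{pr}_i\ell_{k+1})^{t_{k+1}}.$$
By (3), factors $k$ and $k+1$ merge into the factor for $i_{k+1}$ with parameter $\min(t_k,t_{k+1})$. In both cases we obtain (4) for $\varsigma_iw$. ∎

Every 1-cube of $Q$ is constant, so $\vartheta_\sigma=e$ for $n=1$. Restricting (b) and (c) to permutahedra gives the other two identities in (2). Hence **$\vartheta$ is a truncating twisting function.**

By (a) and (c), $\Phi$ commutes with $d_i$ and $\eta_i$. By (b) and the relation $[pg,y]=[p,gy]$, it commutes with $d_{A]M}$. By (5), it commutes with every precomposition in the variable $z$. Hence **$\Phi$ is a permutocubical map.**

## 4. The chain complexes compute singular homology

Orient each $B_n$ and $P_n$, with points positive, and give shapes the product orientation. The boundary of a singular cell is the sum of its facets with their incidence signs. The complexes $C^\diamondsuit(X)$ and $C^\boxminus(X)$ are the chains on $\operatorname{Sing}^MX$ and $\operatorname{Sing}^BX$, modulo the subcomplex generated by the degenerate cells. In this section $X$ is any space.

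We first write the relations out. The encoding in [KS] can be read as also identifying $f$ with $f\circ\Delta_{r,s}$, and we treat both readings together. A *collapse* is a composite of maps of the following kinds, each multiplied by the identity on the other factors:

1. $\varsigma_i$ or $\phi_{A|M}$;
2. the interchange of two adjacent $P$-factors;
3. in the second reading only, $\Delta_{r,s}$.

By (1), the restriction of a collapse to a face is a collapse followed by a face inclusion. So a collapse $\alpha:K\to L$ is cellular. Define its degree by the equation $\alpha_\#K=\deg(\alpha)L$ in cellular chains.

The degree is $0$ for the first kind and $\pm1$ for the others. For $\Delta_{r,s}$ this follows by induction from $\Delta_{1,s}=\mathrm{id}$: exactly one facet maps onto $(1|2\cdots r)\times P_s$, and it does so by $\Delta_{r-1,s}$. Maps of the first kind have sections, so all collapses are onto.

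The defining relations of $C^\diamondsuit$ and $C^\boxminus$ are
$$[f\alpha]=\deg(\alpha)\,[f]\qquad\text{for all collapses }\alpha.\tag{6}$$
Indeed, the first kind kills the degenerate cells. The second kind is then forced by taking boundaries. All facets of $f\phi_{A|M}$ are degenerate except possibly $A|M$ and $M|A$, and these give $f$ and $f$ with two factors interchanged. Nothing more is forced, because modulo (6) the chain $\partial[f\alpha]$ is $f$ applied to $\alpha_\#\partial K=\deg(\alpha)\,\partial L$.

The complex $C^\Box$ has the same description, with cubes as shapes and coordinate projections as collapses.

**Lemma 3.** *Between any two of $C^\Box$, $C^\diamondsuit$, $C^\boxminus$ there is a natural chain map that is the identity in degree $0$. Every such map is a natural chain homotopy equivalence.*

*Proof.* Let $C,C'$ be two of these functors, possibly equal. In degree $0$ both are free on the points of the space. In this proof a $0$-chain counts as a cycle only if its coefficients sum to zero.

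Every shape $K$ contracts to a point by the maps $c_u$, $u\in I$, that replace each number $t$ by $\max(t,u)$, except for the leading $0$ of each $P$-factor. Since $\max$ distributes over $\min$, these contractions commute with all collapses.

Since $P_2\cong I$, the product of a shape with $I$ is a shape. For an $m$-cell $f$ of $C'(K)$ put
$$\kappa_K[f]=(-1)^{m+1}\big[(z,u)\mapsto c_u(f(z))\big].$$
This respects (6) and satisfies $\partial\kappa_K+\kappa_K\partial=1-(c_1)_*$. Constant cells of positive dimension are degenerate. Hence $\partial\kappa_K$ is the identity on cycles. Also $\alpha_*\kappa_K=\kappa_L\alpha_*$ for every collapse $\alpha:K\to L$.

Suppose $a:C_n\to C'_m$ is natural and takes values in cycles. For an $n$-cell $f:K\to X$ set
$$\widehat a[f]=f_*\,\kappa_K\,a[\mathrm{id}_K].$$
This respects (6), because
$$(f\alpha)_*\kappa_K\,a[\mathrm{id}_K]=f_*\kappa_L\,a[\alpha]
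\qquad\text{and}\qquad[\alpha]=\deg(\alpha)[\mathrm{id}_L].$$
So $\widehat a$ is a natural map with $\partial\widehat a=a$.

Now $g_0=\mathrm{id}$ and $g_n=\widehat{g_{n-1}\partial}$ define a natural chain map $C\to C'$. If a natural chain map $b$ vanishes in degree $0$, then $h_0=0$ and $h_n=\widehat{b_n-h_{n-1}\partial}$ define a natural null-homotopy of $b$. Given maps in both directions, apply this to their two composites minus the identity. ∎

Since collapses are onto, (6) relates only cells with the same image. So an inclusion of spaces induces an inclusion of chain complexes. By naturality, $C^\boxminus$ therefore computes the singular homology of pairs as well.

## 5. The homology isomorphism

Return to $X=|Q|$. The normalized chain complex of $Q\times_\vartheta\operatorname{Sing}^MF$ is the graded module
$$T=C^\Box(Q)\otimes C^\diamondsuit(F).$$
For $\sigma\in Q_n$ and $f:L\to F$, the boundary of $(\sigma,f)$ is the sum of its faces with the incidence signs of $B_n\times L$. By §3, $\Phi$ induces a chain map $T\to C^\boxminus(E)$.

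Let $T_n\subset T$ be spanned by the pairs with $\dim\sigma\le n$, and let $E_n$ be the part of $E$ over the $n$-skeleton $X^n$. Then $\Phi(T_n)\subset C^\boxminus(E_n)$. Both filtrations are exhaustive, the second because shapes are compact. By the five lemma and passage to the union, it suffices to show that each map
$$T_n/T_{n-1}\to C^\boxminus(E_n,E_{n-1})$$
is a homology isomorphism.

The operators $d_i$ and $d_{A]M}$ lower $\dim\sigma$. So $T_n/T_{n-1}$ is a sum of shifted copies of $C^\diamondsuit(F)$, one for each nondegenerate $n$-cube $\sigma$. The map above factors as
$$\bigoplus_\sigma C^\diamondsuit_{*-n}(F)\xrightarrow{\ \oplus j_n\ }\bigoplus_\sigma C^\boxminus_*\big((B_n,\partial B_n)\times F\big)\xrightarrow{\ \mu\ }C^\boxminus_*(E_n,E_{n-1}).$$
Here $j_n[f]=[\mathrm{id}\times f]$, and $\mu$ is induced on the summand $\sigma$ by $(w,y)\mapsto[s_\sigma(w),y]$.

**The map $j_n$ is a homology isomorphism.** For $n=0$ this is Lemma 3. For $n>0$, take $V$ as in Lemma 1(b) and consider
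$$H_*\big((B_n,\partial B_n)\times F\big)\xrightarrow{\ \partial\ }H_{*-1}\big((\partial B_n,V)\times F\big)\xleftarrow{\ (\delta_n)_*\ }H_{*-1}\big((B_{n-1},\partial B_{n-1})\times F\big).$$
The first arrow is an isomorphism because $V$ and $B_n$ are contractible. The second is an isomorphism by excision for CW pairs and the Künneth theorem. For a cycle $z$ we have $\partial j_nz=\pm(\delta_n)_*j_{n-1}z$ modulo chains in $V\times F$. The claim follows by induction.

**The map $\mu$ is a homology isomorphism.** The lift $s_\sigma$ of $\sigma\varphi$ identifies $B_n\times F$ with $\varphi^*\sigma^*E$. By Lemma 1(c) and (F2), the map
$$(B_n,\partial B_n)\times F\to(\sigma^*E,\ \sigma^*E|_{\partial I^n})$$
is a homology isomorphism. It remains to consider
$$\coprod_\sigma(\sigma^*E,\ \sigma^*E|_{\partial I^n})\to(E_n,E_{n-1}).$$
For $n=0$ this is a homeomorphism. For $n>0$, enlarge $\partial I^n\subset I^n$ and $X^{n-1}\subset X^n$ to the complements of the centres of the $n$-cells. By (F2) this changes neither relative homology group. Now excise the parts over $\partial I^n$ and over $X^{n-1}$. What remains is a homeomorphism of pairs.

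This proves the theorem for bundles over $|Q|$.

## 6. From $|Q|$ to $Y$

Let $Y$ and $Q$ be as in §1. We recall why the evaluation map $\varepsilon:|Q|\to Y$ is a weak equivalence.

Let $Z\supset|Q|$ be the realization of the cubical set of all singular cubes in $Y$. Since $Y$ is simply connected, evaluation on $|Q|\cup Z^1$ is homotopic, relative to $|Q|$, to a map that sends $Z^1$ to the base point. Extend this homotopy over $Z$. It deforms every singular cube into $Q$, compatibly with faces and degeneracies, and is stationary on $Q$. Its prism operator shows that $C^\Box(Q)\subset C^\Box(Y)$ is a chain homotopy equivalence. By (F3), $\varepsilon$ is a homology isomorphism. The complex $|Q|$ has one vertex and no edges, so it is simply connected. By (F2), $\varepsilon$ is a weak equivalence.

Apply §§3–5 to the bundle $\varepsilon^*\mathcal P$. We obtain a truncating twisting function $\vartheta$ and permutocubical maps
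$$Q\times_\vartheta\operatorname{Sing}^MF\longrightarrow\operatorname{Sing}^B(\varepsilon^*E)\longrightarrow\operatorname{Sing}^BE.$$
The first is a homology isomorphism by §5. The second is a homology isomorphism by (F2) and Lemma 3. Their composite is the map required by the theorem. ∎
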